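\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{defi}{Definition}[section]
\newtheorem{pro}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbf T}
\newcommand{\mf}{\mathfrak}
\newcommand{\Is}{\mathrm{Is}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\hop}{\vskip .3cm\noindent}
\title{Isometry groups of smooth simply connected pseudo-Riemannian manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gromov, the isometry group of a closed, simply connected, real analytic pseudo-Riemannian manifold has finitely many components and compact orbits, and its flows have zero entropy. We prove that all three conclusions fail for $C^\infty$ metrics. Every simply connected amenable Lie group is a closed subgroup of the isometry group of some closed simply connected smooth pseudo-Riemannian manifold, and such manifolds can carry Killing flows of positive entropy. In index two, a product of spheres carries a metric with infinite cyclic isometry group. It also carries a circle of metrics whose isometry classes are the orbits of an irrational rotation.
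\end{abstract}

\section*{Introduction}
The group of diffeomorphisms of a closed manifold acts on its space of pseudo-Riemannian metrics, and the stabilizers are the isometry groups. On Riemannian metrics this action is proper (D. Ebin \cite{ebin}). On indefinite metrics it can be chaotic. P. Mounoud \cite{mou} showed that it is ergodic on the flat Lorentzian $2$-tori of volume one. He also showed that, on certain quotients of $PSL(2,\R)$, the metrics without isometries do not form an open set.

In these examples the dynamics comes from the fundamental group. A guiding principle in the work of G. D'Ambra and M. Gromov \cite{dambra,gromov,DGr} is that this cannot be avoided: isometries of a closed simply connected manifold should have no interesting dynamics. For real analytic metrics of any signature this is a theorem of Gromov. The isometry group may be non compact, but it has finitely many components, its orbits are compact, and its flows are quasi-periodic. The proof rests on analytic continuation of Killing fields, and leaves open whether analyticity is more than a technical hypothesis.

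We show that the principle is false for smooth metrics. Our main result is the following.
\hop
{\bf Theorem \ref{main}} {\sl Every simply connected amenable Lie group is isomorphic to a closed subgroup of the isometry group of a closed simply connected $C^\infty$ pseudo-Riemannian manifold.}
\hop
This covers all simply connected solvable groups. Already the affine group of the line cannot act faithfully in the analytic setting. The proof also transplants known flows into simply connected manifolds (corollary \ref{entropy}).
\hop
{\bf Corollary} {\sl There is a Killing flow on a closed simply connected $C^\infty$ pseudo-Riemannian manifold whose restriction to an invariant open set has the geodesic flow of a closed hyperbolic surface as a factor. Its entropy with respect to the volume is positive.}
\hop
We start from a product of many copies of one manifold $Y$ on which the group acts isometrically. In a small region we slow down the action on one copy until only a compact group acts on it. We then kill the fundamental group of that copy by surgery. Neither operation is compatible with an invariant metric in general. The point is that the other copies, on which the group keeps acting, can absorb the defect. Treating the copies in disjoint regions gives a simply connected manifold. The block $Y$ is built in the second section and the two operations are carried out in the third.

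The dimension and the index of these examples are large. The last section concerns index two, the lowest index in which analytic metrics on closed simply connected manifolds can have non compact isometry groups \cite{dambra}.
\hop
{\bf Theorem \ref{two}} {\sl On a product of spheres of dimensions $2$ and $3$ there is a smooth family of metrics $g_{\alpha,\tau}$ of index two, $\alpha\in[0,1]$, $\tau\in\R/\Z$, with the following properties.

{\it 1.} The isometry group of $g_{\alpha,\tau}$ is infinite cyclic, with some non compact orbits, if $\alpha$ is rational. It is trivial otherwise.

{\it 2.} The metrics $g_{\alpha,\tau}$ and $g_{\alpha,\tau'}$ are isometric if and only if $\tau-\tau'\in\Z\alpha$ in $\R/\Z$.}
\hop
Thus both phenomena found by Mounoud occur on a simply connected manifold. We prove nothing here about the Lorentzian signature or about non compact semisimple groups.

\section{The analytic situation.}
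Unless otherwise stated, manifolds, metrics and actions are $C^\infty$. Closed manifolds and simply connected groups are connected. The \emph{index} of a metric is the rank of a maximal negative definite subbundle, and the metric is \emph{time-orientable} if such a subbundle is orientable. A connected Lie group is amenable if its quotient by its radical is compact. The following result serves only for comparison.

\begin{theo}[Gromov {\cite[\S3]{gromov}}, see also \cite{dambra,DGr}]\label{gro}
Let $(M,g)$ be a closed, simply connected, real analytic pseudo-Riemannian manifold. Then $\Is(M,g)$ has finitely many connected components. Its orbits are compact, and so are those of its maximal connected abelian subgroups.
\end{theo}
Given a Killing flow, $M$ is therefore partitioned into tori on which the flow acts by translations, and the entropy vanishes. If $\xi,\eta$ were Killing fields with $[\xi,\eta]=\eta\ne0$, the flow of $\xi$ would have non zero Lyapunov exponents on a set of positive volume, contradicting Pesin's formula. This excludes the affine group of the line.

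D'Ambra \cite{dambra} proved that $\Is(M,g)$ is compact if moreover $g$ is Lorentzian. K. Melnick and V. Pecastaing \cite{MP} extended this to conformal groups, again for analytic metrics. Results for smooth Lorentzian metrics, such as those of C. Frances in dimension three \cite{frances}, agree with the analytic picture. We know of no earlier smooth example violating theorem \ref{gro}.

The closest earlier construction is D'Ambra's analytic metric of index two on $S^3\times S^3\times S^3$ with non compact isometry group \cite{dambra}; see \cite{BGZ} for homogeneous examples. We borrow from it the idea of acting on each fibre of a fibration by a translation depending on the fibre. The other borrowed tools are the bi-invariant metric of a cotangent group and framed surgery \cite{milnor}. Slowing down an action in order to change the topology is familiar from the work of A. Katok \cite{katok}, where no metric has to be preserved.

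\section{Fibrewise actions.}
\subsection{A family of amenable groups.}
Fix positive integers $n_1,\dots,n_r$ and cut the complex square matrices of size $\sum n_i$ into the corresponding blocks. Let $K=SU(n_1)\times\dots\times SU(n_r)$. Let $\mf a\simeq\C^r$ be the space of diagonal matrices that are scalar on each block, and $\mf n_0$ the space of strictly block upper triangular matrices. Put $N=(1+\mf n_0)\times(1+\mf n_0)$ and
$$S=N\rtimes(K\times\mf a),$$
where $(k,a)$ acts by conjugation by the pair $(ke^a,ke^{-a})$. We write $k(s)$ and $a(s)$ for the projections of $s\in S$ to $K$ and $\mf a$. Lie algebras are denoted by Gothic letters, and vector spaces are regarded as real.

\begin{lem}\label{embed}
Every simply connected amenable Lie group $G$ is isomorphic to a closed subgroup of one of the groups $S$.
\end{lem}
{\bf Proof:} The radical of $G$ is simply connected and a Levi subgroup is compact. Hence $G$ has a faithful linear representation \cite[ch.~XVIII]{hoch}, and therefore one with closed image \cite{djo}. On each composition factor of its complexification, the radical acts by scalars, by Lie's theorem. The Levi subgroup acts there with determinant one and preserves a Hermitian product. So $G$ is a closed subgroup of the group of block upper triangular matrices with diagonal blocks in $\C^*SU(n_i)$, for suitable $n_i$. The universal cover of the latter group is the closed subgroup $((1+\mf n_0)\times 1)\rtimes(K\times\mf a)$ of $S$. The identity component of the preimage of $G$ is closed and isomorphic to $G$. $\Box$\hop
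For a smooth family of homomorphisms $\phi_t$ from $S$ to a Lie group, put $\dot\phi_t(s)=(\partial_t\phi_t(s))\,\phi_t(s)^{-1}$. Then
$$\dot\phi_t(ss')=\dot\phi_t(s)+\Ad(\phi_t(s))\,\dot\phi_t(s').$$
For $\epsilon\in\R$, let $\delta_\epsilon$ be the endomorphism of $S$ which fixes $K\times\mf a$ and multiplies the $j$-th block superdiagonal of both factors of $N$ by $\epsilon^j$. Let
$$V=\mf a\oplus\mf n,\qquad c(s)=\big(a(s),\dot\delta_1(s)\big)\in V,$$
where $S$ acts trivially on $\mf a$ and by the adjoint action on $\mf n$. Then $c(ss')=c(s)+s\,c(s')$. The next lemma says that $S$ can be retracted onto $K$, and that the single cocycle $c$ controls the whole retraction.

\begin{lem}\label{retract}
The map $s\mapsto(k(s),c(s))$ is a diffeomorphism from $S$ onto $K\times V$. Moreover there are smooth families of endomorphisms $\kappa_t$ of $S$ and of linear maps $\lambda_t:V\to\mf s$, $t\in\R$, such that
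\begin{enumerate}
\item $\kappa_t(s)=s$ for $t\le0$, $\kappa_t(s)=k(s)$ for $t\ge1$, and $\lambda_t=0$ in both ranges;
\item $\dot\kappa_t=\lambda_t\circ c$ and $\lambda_t(sv)=\Ad(\kappa_t(s))\,\lambda_t(v)$.
\end{enumerate}
\end{lem}
{\bf Proof:} For $x\in\mf n$, let $x_j$ be its component on the $j$-th block superdiagonal. If $s=(1+x)\cdot(k,a)$, then $\dot\delta_1(s)=(\sum jx_j)(1+x)^{-1}$. Its $j$-th component is $jx_j$ plus a polynomial in $x_1,\dots,x_{j-1}$. This gives the first assertion.

Differentiating $\delta_{\epsilon\epsilon'}=\delta_\epsilon\delta_{\epsilon'}$ at $\epsilon'=1$ gives $\dot\delta_\epsilon=\epsilon^{-1}d\delta_\epsilon\circ\dot\delta_1$ for $\epsilon\neq0$. On $\mf n$, the map $\epsilon^{-1}d\delta_\epsilon$ is $x\mapsto\sum\epsilon^{j-1}x_j$, and it intertwines $\Ad(s)$ with $\Ad(\delta_\epsilon s)$. Both facts extend to $\epsilon=0$ by continuity.

Choose a smooth function $\epsilon(t)$ equal to $1$ for $t\le0$ and to $0$ for $t\ge1/3$, and a smooth function $\eta(t)$ equal to $1$ for $t\le2/3$ and to $0$ for $t\ge1$. It suffices to set
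$$\begin{array}{lll}
\kappa_t=\delta_{\epsilon(t)},&\lambda_t(a,x)=\epsilon'(t)\sum\epsilon(t)^{j-1}x_j&\mbox{for }t\le1/2,\\[2pt]
\kappa_t(s)=(k(s),\eta(t)a(s)),\quad&\lambda_t(a,x)=\eta'(t)\,a&\mbox{for }t\ge1/2.\qquad\Box
\end{array}$$
\hop
Let $L=V\rtimes S$. We use two representations of $L$ on $\R\oplus V$:
$$U:\ (v,s)(z,w)=(z,sw+zv),\qquad U_0:\ (v,s)(z,w)=(z,sw).$$

\begin{lem}\label{lattice}
The group $L$ has a cocompact lattice $\Lambda$, contained in its radical, which preserves a lattice in each of $\mf l$, $U$ and $U_0$, and hence in their duals.
\end{lem}
{\bf Proof:} Let $x\mapsto x^\circ$ be the automorphism of $\Z[i,\sqrt2]$ that fixes $i$ and changes the sign of $\sqrt2$. Call a pair of complex matrices \emph{integral} if it is of the form $(x,x^\circ)$, with entries in this ring. The integral pairs form a lattice in the space of all pairs.

Identify $\mf s$ with the Lie algebra of pairs $(k+a+x,\,k-a+y)$, where $k\in\mf k$, $a\in\mf a$ and $x,y\in\mf n_0$. The integral elements of $\mf n$ and $N$ form cocompact lattices $\mf n_\Z$ and $N_\Z$. Those of $\mf s$ form a lattice $\mf s_\Z$: to see that they span, take $k$ with entries in $\Z[i]$ and $a$ with entries in $\sqrt2\,\Z[i]$.

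Let $A\subset\mf a$ be the lattice of matrices with diagonal entries in $\Z\log(3+2\sqrt2)+2\pi i\Z$. For $a\in A$ the pair $(e^a,e^{-a})$ is integral. Thus $N_\Z\rtimes A$ is a cocompact lattice of $S$, and it preserves $\mf s_\Z$ and $V_\Z=A\oplus\mf n_\Z$. Put $\Lambda=V_\Z\rtimes(N_\Z\rtimes A)$. It preserves $\Z\oplus V_\Z$ in $U$ and in $U_0$. It also preserves $V_\Z\oplus\mf s_\Z\subset\mf l$, because $\Ad(v)\xi=\xi-\xi v$ for $v\in V$, $\xi\in\mf s$, and $\mf s_\Z V_\Z\subset V_\Z$. $\Box$

\subsection{Invariant metrics.}
By lemma \ref{lattice}, the groups $\mf l^*\rtimes L$ and $(\mf l^*\oplus U^*\oplus U_0)\rtimes L$ have cocompact lattices contained in their radicals. Let $X$ and $X'$ be the two compact quotients, with $L$ acting by left translations. Right invariant vector fields trivialize their tangent bundles. In these trivializations $L$ acts by the representations
$$\mf l\oplus\mf l^*\qquad\mbox{and}\qquad\mf l\oplus\mf l^*\oplus U^*\oplus U_0.$$

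For $x\in\R$, define a homomorphism $\phi_x:S\to L$ by $\phi_x(s)=(x\,c(s),s)$. Then $\dot\phi_x=c$. Given a manifold $B$ and a map $F=(F',F''):B\to\R^p\times\R^q$, let
$$M(F)=B\times X^p\times X'^{\,q}.$$
We let $S$ act trivially on $B$ and, over $b\in B$, through $\phi_{F_j(b)}$ on the $j$-th of the $p+q$ other factors. The following condition will ensure that this action preserves a metric.

\begin{defi}\label{bal}
Consider the bundles $TB\oplus\R^q$ and $\R^{p+q}\oplus\R^q$ over $B$, and call their second summands \emph{auxiliary}. Regard $dF$ as a map from the first bundle to the second, zero on auxiliary vectors. A \emph{balancing} of $F$ consists of smooth frames $(e_j)$ and $(u_j)$ of these two bundles such that
$$dF(e_j)=F''_j\,u_j\quad\mbox{for }j\le q,\qquad dF(e_j)=0\quad\mbox{for }j>q.$$
\end{defi}
To a linear map $f:P\to P'$ we associate the $S$-module
$$Q(f)=P\oplus(P'\otimes V),\qquad s(z,w)=\big(z,\ sw+f(z)\otimes c(s)\big).$$
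This construction is compatible with direct sums and with changes of bases in $P$ and $P'$. A real number is regarded as a linear map from $\R$ to $\R$.

\begin{pro}\label{metric}
A balancing of $F$ determines an $S$-equivariant isomorphism of vector bundles
$$TM(F)\simeq H\oplus H^*\oplus\R^{\dim B},\qquad H=\bigoplus_{j=1}^qQ(F''_j)\oplus V^{p+q}\oplus\mf s^{p+q},$$
with trivial action on $\R^{\dim B}$. Consequently, for any smooth map $\gamma$ from $B$ to the non degenerate quadratic forms on $\R^{\dim B}$, the sum of $\gamma$ and of the duality pairing is an $S$-invariant pseudo-Riemannian metric on $M(F)$.
\end{pro}
{\bf Proof:} In the right invariant trivializations, the derivative of $s$ sends a vector $(z,(\xi_j)_j)$, where $z\in T_bB$, to
$$\Big(z,\ \big(\Ad(\phi_{F_j(b)}(s))\,\xi_j+dF_j(z)\,c(s)\big)_j\Big),\qquad c(s)\in V\subset\mf l.$$
The automorphism $(v,s)\mapsto(v+x\,c(s),s)$ of $L$ carries $\phi_0$ to $\phi_x$ and fixes $V$. It therefore identifies the module $\mf l$, with action $\Ad\circ\phi_x$, with $V\oplus\mf s$. This identification is smooth in $x$ and is the identity on $V$. Dually, $\mf l^*$ becomes $V^*\oplus\mf s^*$. Through $\phi_x$, the modules $U$ and $U_0$ are $Q(x)$ and $Q(0)$.

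The bundle $TB$, the $p+q$ copies of $V\subset\mf l$ and the $q$ copies of $U_0$ together form $Q(dF)$, with $dF$ extended as in definition \ref{bal}. The balancing identifies this bundle with
$$\bigoplus_j Q(F''_j)\oplus\R^{\dim B}\oplus V^{p+q}.$$
The remaining summands of the tangent bundle are $(\mf s\oplus V^*\oplus\mf s^*)^{p+q}$ and $\bigoplus_j Q(F''_j)^*$. $\Box$\hop
This construction is local in $B$ and compatible with products. It allows the rank of $dF$ to vary, which will be essential.

We now define the building block. Take $B=\R/2\pi\Z$ with coordinate $b$, and
$$F'(b)=(\cos b,\sin b,0),\qquad F''(b)=(1,0).$$
The two zero coordinates are kept for later use. Let $e_1=\partial_b$, and let $e_2,e_3$ be the standard auxiliary vectors. Let $u_1=dF(\partial_b)$, let $u_2$ be a constant non zero auxiliary vector, and complete the frame by $(\cos b,\sin b,0,\dots,0)$ and constant vectors. With $\gamma$ the standard form on $\R$, we obtain a closed pseudo-Riemannian manifold $(Y,h)$ with an isometric action of $S$. We call the invariant function $b$ the \emph{angle} of $Y$.

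\begin{lem}\label{block}
\begin{enumerate}
\item There is a $V$-valued $1$-form $\theta$ on $Y$ with $\theta(\partial_b)=0$ and $s^*\theta=s\theta+c(s)\,db$ for all $s\in S$.
\item The metric $h$ is time-orientable. There is a diffeomorphism $Y\simeq K\times W$, with $W$ closed and parallelizable, under which $K\subset S$ acts by left translations on the first factor.
\end{enumerate}
\end{lem}
{\bf Proof:} Let $\theta_j$ be the component along $V\subset\mf l$ in the $j$-th factor, as in the previous proof. Then $s^*\theta_j=s\theta_j+c(s)\,dF_j$, and we take $\theta=-\sin b\ \theta_1+\cos b\ \theta_2$.

A maximal negative subbundle is isomorphic to $H$, which is trivial as a vector bundle. Since $c$ vanishes on $K$, the action of $K$ on the five factors $X$, $X'$ does not depend on $b$. Each of these factors has the form $(R\rtimes K)/\Gamma$ with $\Gamma\subset R$, so it is $K$-equivariantly diffeomorphic to $K\times R/\Gamma$. We can therefore take for $W$ the product of $K^4$, a circle and the five parallelizable manifolds $R/\Gamma$. $\Box$

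\section{Killing the fundamental group.}
On $Y^m$ we use the product metric $h_m$ and the diagonal action of $S$. The angles $b_1,\dots,b_m$ define an invariant map to the torus $\T^m$.

\subsection{Slowing down one factor.}
\begin{pro}\label{brake}
Let $S$ act isometrically on a pseudo-Riemannian manifold $(Z,h_Z)$, and let $t$ be a smooth function of the angles of $Y^m$. Then the action
$$s\cdot(z,y)=\big(\kappa_{t(y)}(s)\,z,\ s\,y\big)$$
on $Z\times Y^m$ preserves a pseudo-Riemannian metric which equals the product metric wherever $t\le0$ or $t\ge1$.
\end{pro}
{\bf Proof:} The formula defines an action because $t$ is invariant. Let $\theta^{(j)}$ be the form of lemma \ref{block} on the $j$-th copy of $Y$, and put $\vartheta=\sum(\partial t/\partial b_j)\,\theta^{(j)}$. Then $s^*\vartheta=s\vartheta+c(s)\,dt$. Write $\xi\cdot z\in T_zZ$ for the infinitesimal action of $\xi\in\mf s$, and define
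$$\Pi(\zeta,\eta)=\zeta-\lambda_t(\vartheta(\eta))\cdot z,\qquad\zeta\in T_zZ,\ \eta\in T_yY^m.$$
Let $\sigma=\kappa_t(s)$. By lemma \ref{retract}, the derivative of $s$ sends $(\zeta,\eta)$ to
$$\big(\sigma_*\zeta+dt(\eta)\,\lambda_t(c(s))\cdot\sigma z,\ s_*\eta\big).$$
When we apply $\Pi$ to this vector, the two terms containing $dt(\eta)$ cancel. What remains is
$$\sigma_*\zeta-\lambda_t(s\,\vartheta(\eta))\cdot\sigma z=\sigma_*\Pi(\zeta,\eta).$$
So the quadratic form $h_Z(\Pi(\zeta,\eta))+h_m(\eta)$ is invariant. It is non degenerate because $(\zeta,\eta)\mapsto(\Pi(\zeta,\eta),\eta)$ is invertible. It is the product metric where $\lambda_t=0$. $\Box$

\subsection{Surgery.}
Let $W$ be a closed parallelizable manifold of dimension $d\ge2$. Let $Z=K\times W$ carry a time-orientable metric $h_Z$ invariant under left translations by $K$, and let $S$ act on $Z$ through $k(s)$. Fix $m>2d$ and an open disc $\D$ in the torus of the angles $(b_1,b_2)$. The part of $Z\times Y^m$ lying over $\D$ is
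$$W\times\D\times C,\qquad\mbox{where }C=K\times\T^{m-2}\times X^{3m}\times X'^{\,2m}.$$

\begin{pro}\label{surgery}
There are a manifold $B_0$, obtained from $W\times\D$ by surgery on finitely many circles representing generators of $\pi_1(W)$, and a pseudo-Riemannian metric with an isometric action of $S$ on $B_0\times C$, which agree with the product metric and the given action outside a compact set.
\end{pro}
{\bf Proof:} Put $B=W\times\D\times\T^{m-2}$. Then $W\times\D\times C=K\times M(F)$, with $p=3m$, $q=2m$ and
$$F'=(\cos b_j,\sin b_j,0)_{1\le j\le m},\qquad F''=(1,\dots,1,0,\dots,0).$$
Fix a frame $w_1,\dots,w_d$ of $TW$. The balancings of the copies of $Y$, together with this frame, give a balancing of $F$ in which
\begin{enumerate}
\item[$-$] $e_j=\partial_{b_j}$ and $u_j=dF(e_j)$ for $j\le m$;
\item[$-$] $e_j$ and $u_j$ are constant auxiliary vectors for $m<j\le2m$;
\item[$-$] the remaining $e_j$ are $m$ constant auxiliary vectors and $w_1,\dots,w_d$.
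\end{enumerate}
A left invariant frame of $K$ adds a summand $\mf k$, with trivial action, to the decomposition of proposition \ref{metric}. So we may use there any field $\gamma$ of non degenerate forms on $\mf k\oplus\R^{m+d}$. We recover the product metric by taking for $\gamma$ the sum of $h_Z$, written in our frames, and of the standard form on $\R^m$.

It is thus enough to modify $B$, $F$, the balancing and $\gamma$ over a compact set. We first make $F$ an immersion near the centre of $\D$, and then perform the surgery there. Identify $\D$ with the disc of radius $5$ and denote the radius by $\rho$. Choose an embedding $E$ of $W$ in the subspace $\R^m\subset\R^p$ given by the zero coordinates of $F'$. The vectors $u_j$ with $j>2m$ do not occur in the equations of definition \ref{bal}, and we leave them to the last step.
\hop
{\it Step 1: changing the frames.} Let $\psi(\rho)$ be smooth, equal to $0$ for $\rho\ge4$ and to $\pi/2$ for $\rho\le3$. For each $i\le d$, rotate the two frame vectors $e_{m+i}$ and $w_i$ through the angle $\psi$ in the plane they span, and replace $u_{m+i}$ by
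$$\cos\psi\ u_{m+i}+\sin\psi\ dE(w_i).$$
The equations still hold, because $dF$ vanishes on these planes and $F''_{m+i}=0$. The vectors $u_1,\dots,u_{2m}$ remain independent. For $\rho\le3$ we now have $e_{m+i}=w_i$ and $u_{m+i}=dE(w_i)$, and all the $e_j$ with $j>m+d$ are constant and auxiliary.
\hop
{\it Step 2: raising the rank.} Let $\chi(\rho)$ be smooth, equal to $0$ for $\rho\ge3$ and to $1$ for $\rho\le2$. Replace $F'$ by $F'+\chi E$, and replace $F''_{m+i}$ by $\chi$ for $i\le d$. For $j\le m$, put $u_j=dF(\partial_{b_j})$ with the new $F$. For $\rho\le3$ we have
$$dF(e_{m+i})=\chi\,dE(w_i)=F''_{m+i}\,u_{m+i},$$
so all the equations hold. The projections of $u_1,\dots,u_m$ to the cosine and sine coordinates are independent, and those of $u_{m+1},\dots,u_{2m}$ vanish. Hence $u_1,\dots,u_{2m}$ are still independent.

For $\rho\le2$, the map $F'$ is now an immersion and $e_1,\dots,e_{m+d}$ is a frame of $TB$. In this region $F''_j$ equals $1$ for $j\le m+d$ and $0$ otherwise.
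\hop
{\it Step 3: the surgery.} Represent generators of $\pi_1(W)$ by disjoint embedded circles in $W\times\{\rho<1\}$. Attach $2$-handles along these circles to the top of $W\times\D\times[0,1]$. Let $\Sigma$ be the resulting manifold and $B_0$ its top boundary.

Frame $W\times\D\times[0,1]$ by the $w_i$, by $\partial_{b_1},\partial_{b_2}$ and by the unit vector of $[0,1]$. The obstruction to extending this frame over a handle lies in $\pi_1(SO(d+3))$. Since $\pi_1(SO(d+1))$ maps onto that group, we can choose the normal framings of the circles so that the obstructions vanish (cf. \cite{milnor}). The outward normal identifies $T\Sigma|_{B_0}$ with $TB_0\oplus\R$, and we identify the last summand with $\R\,\partial_{b_3}$. In this way the frame $e_1,\dots,e_{m+d}$ extends from $\{1\le\rho\le2\}$ to a tangent frame on the whole inner part of
$$B'=B_0\times\T^{m-2}.$$

The field $\gamma$ extends too. Indeed, the space of forms of given signature on $\mf k\oplus\R^{m+d}$ has the homotopy type of a Grassmannian. As $m+d\ge3$, a loop in it is contractible when the negative subbundle along the loop is orientable. By time-orientability, $\gamma$ extends over the handles, and we restrict it to $B_0$.

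Since $3m\ge2(m+d)$, the relative form of Whitney's immersion theorem extends $F'$ from $\{1\le\rho\le2\}$ to an immersion of the inner part of $B'$. We extend $F''$ and the auxiliary frame vectors as constants, and put $u_j=dF(e_j)$ there for $j\le m+d$. The equations of definition \ref{bal} now hold on all of $B'$, with $u_1,\dots,u_{2m}$ independent.
\hop
{\it Step 4: completing the frame.} The original full frame $(u_j)$ depends only on the angles. Since $\D$ is convex, there is a map $B'\to\D\times\T^{m-2}$ equal to the projection for $\rho\ge1$. By composition we get a map $u^0:B'\to GL(7m,\R)$, equal to the original frame for $\rho\ge1$.

The Stiefel manifold of $2m$-frames in $\R^{7m}$ is $(5m-1)$-connected, and $\dim B'=m+d<5m-1$. Hence the first $2m$ columns of $u^0$ are smoothly homotopic, relative to $\{\rho\ge4\}$, to the new $(u_1,\dots,u_{2m})$. Lift this homotopy to $GL(7m,\R)$, starting from $u^0$ and keeping it stationary on $\{\rho\ge4\}$. Its endpoint completes the balancing, and proposition \ref{metric} gives the metric. $\Box$

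\subsection{The simply connected examples.}
\begin{theo}\label{main}
Every simply connected amenable Lie group is isomorphic to a closed subgroup of the isometry group of a closed simply connected $C^\infty$ pseudo-Riemannian manifold.
\end{theo}
{\bf Proof:} By lemma \ref{embed} it suffices to treat $S$. Write $Y=K\times W$ as in lemma \ref{block}, put $d=\dim W$, and fix $m>2d$. Start from $M_0=Y^{m+1}$, with factors numbered from $0$ to $m$.

Choose disjoint closed arcs $J_0,\dots,J_m$ in the circle. For each $i$, choose two indices in $\{0,1,2\}\setminus\{i\}$, and let $\Omega_i\subset M_0$ be the set where both corresponding angles lie in the interior of $J_i$. The sets $\Omega_i$ are invariant. They are pairwise disjoint, because any two pairs of elements of $\{0,1,2\}$ have a common element.

Let $t_i$ be a function of these two angles, with compact support in the interior of $J_i\times J_i$ and equal to $1$ on a disc $\D_i$. Apply proposition \ref{brake}, taking for $Z$ the $i$-th factor and for $Y^m$ the product of the others. This changes the action and the metric only in a compact subset of $\Omega_i$. Over $\D_i$ the metric is again the product metric, and $S$ acts on the $i$-th factor through $K$. So we can apply proposition \ref{surgery} there. As the $\Omega_i$ are disjoint, we can do this for all $i$ at once. We obtain a closed pseudo-Riemannian manifold $(M,g)$ with an isometric action of $S$.

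Each surgery replaces a piece $S^1\times D^{d+1}\times C$ by $D^2\times S^d\times C$, with $C$ connected. Removing the first piece does not change the fundamental group, since $d+1\ge3$. By van Kampen's theorem, gluing in the second one takes the quotient by the normal closure of the class of $S^1$. As $K$ is simply connected, these classes normally generate $\pi_1(M_0)=\pi_1(W)^{m+1}$. Hence $M$ is simply connected.

A non empty invariant open subset of $M_0$ has been left unchanged. On it, lemma \ref{block} gives $\theta(s_*\partial_b)=c(s)$ for any of the factors. So $c(s)$ is bounded when $s$ acts by an element of a given compact subset of $\Is(M,g)$. By lemma \ref{retract}, the homomorphism $S\to\Is(M,g)$ is proper. An element of its kernel satisfies $c(s)=0$, so it lies in $K$, which acts freely on $Y$. The homomorphism is therefore a closed embedding. $\Box$

\begin{coro}\label{entropy}
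Let $Z$ be a closed, parallelizable, time-orientable pseudo-Riemannian manifold of dimension at least $2$, with a Killing flow. Then there is a Killing flow on a closed simply connected pseudo-Riemannian manifold with an invariant open set on which the metric and the flow split as a product, one factor being $Z$ with its flow. In particular, such a flow can have positive entropy with respect to the volume.
\end{coro}
{\bf Proof:} Take $r=n_1=1$, so that $S=\C$ and $K$ is trivial. Let $S$ act on $Z$ through the real part. Repeat the previous proof on $Z\times Y^{m+1}$, with $m>2\max(\dim W,\dim Z)$, using one more arc to treat the factor $Z$. The unchanged open set has the required form for the flow of $\R\subset S$.

For the last assertion, let $Z$ be a compact quotient of $PSL(2,\R)$ by a surface group, with its Killing metric and its geodesic flow. This flow has positive entropy. It is a measure preserving factor of the restriction of our flow to an invariant set of positive volume. $\Box$\hop
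{\bf Remark.} Amenability enters through the retraction of lemma \ref{retract}. The identity of a semisimple group can only be deformed by conjugation, so the method cannot slow down a non compact semisimple factor.

\section{The space of metrics of index two.}
This section is independent of the previous two. We start from a variant of D'Ambra's example and break its symmetries in several disjoint regions.

\subsection{Marking the fibres.}
The torus $\T=\R^6/\Z^6$ acts on $(S^3)^6\subset(\C^2)^6$ by $z_j\mapsto e^{2\pi ix_j}z_j$. This makes
$$M_0=S^2\times(S^3)^6\longrightarrow P=S^2\times(S^2)^6$$
a principal $\T$-bundle. Let $\theta$ be its standard $\R^6$-valued connection form, the product of the Hopf connections. Let $b$ be the projection to the first factor $S^2$, let $\omega$ be the area form of that factor, and let $g_0$ be the product of the round metrics on $(S^2)^6$.

Choose eight disjoint closed discs $D_1,\dots,D_6,D',D''$ in $S^2$. There is a smooth family of immersions $F^\alpha:S^2\to\R^6$, $\alpha\in[0,1]$, such that
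$$F^\alpha_j=0\ \mbox{ on }D_j,\qquad F^\alpha_1=1\ \mbox{ on }D',\qquad F^\alpha_1=\alpha\ \mbox{ on }D''.$$
To obtain it, start from two copies of the standard embedding in $\R^3$ and modify one coordinate near each disc. Near every point, one of the two copies is left intact.

At each point of $S^2$, decompose $\xi\in\R^6$ as $dF^\alpha(\ell\xi)+\nu\xi$, with $\nu\xi$ orthogonal to the image of $dF^\alpha$. Define a quadratic form on $TM_0$ by
$$g_\alpha(v)=2\,\omega\big(\ell\theta(v),db(v)\big)+|\nu\theta(v)|^2+g_0(v).$$
The first term has signature $(2,2)$, so $g_\alpha$ is a metric of index two. For $\mu\in\R$, let $\varphi^\mu$ be the diffeomorphism acting on each fibre by the element $\mu F^\alpha(b)$ of $\T$.

Let $\chi_j,\chi',\chi''$ be non zero smooth functions on $S^2$ supported in the corresponding discs. For $\tau\in\R/\Z$, let $w_\tau:M_0\to\R^l$ be the map formed by an embedding of $P$ in a Euclidean space and by the $\C^2$-valued maps
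$$\chi_j(b)\,z_j\quad(1\le j\le6),\qquad\chi'(b)\,z_1,\qquad\chi''(b)\,e^{2\pi i\tau}z_1.$$
We add a fixed constant to all real components of $w_\tau$ to make them positive.

\begin{lem}\label{marks}
The isometries $\varphi$ of $g_\alpha$ such that $w_{\tau'}\circ\varphi=w_\tau$ are exactly the maps $\varphi^\mu$ with $\mu\in\Z$ and $\tau=\tau'+\mu\alpha$ in $\R/\Z$.
\end{lem}
{\bf Proof:} Such an isometry preserves every function pulled back from $P$, and hence its gradient. The gradient of a function on $(S^2)^6$ is the horizontal lift of its $g_0$-gradient. So $\varphi$ preserves the horizontal lifts of all vector fields on $(S^2)^6$, and their brackets. As the curvature of a Hopf connection vanishes nowhere, $\varphi$ preserves the generators of $\T$. It is therefore the fibrewise translation by a map $f:P\to\T$.

A fibrewise translation changes $\theta$ into $\theta+df$. It is an isometry if and only if
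$$\nu\,df=0\qquad\mbox{and}\qquad\omega\big(\ell\,df(v),db(v)\big)=0\quad\mbox{for all }v\in TP.$$
Indeed, the first condition comes from pairing horizontal with vertical vectors, and the second then comes from horizontal vectors.

By polarization, the second condition implies that $\ell\,df$ vanishes on $\ker db$. It also says that every vector is an eigenvector of the induced endomorphism of $T_bS^2$. So the two conditions together amount to $df=\mu\,dF^\alpha$ for a smooth function $\mu$. Differentiating gives $d\mu\wedge dF^\alpha_j=0$ for all $j$. Since $dF^\alpha$ has rank two, $\mu$ is constant. Thus $f=\mu F^\alpha+x$ with $x\in\T$.

Finally, the equation $w_{\tau'}\circ\varphi=w_\tau$ reads $x_j=0$ over $D_j$. It then reads $\mu\in\Z$ over $D'$, and $\tau=\tau'+\mu\alpha$ over $D''$. $\Box$

\subsection{The family of metrics.}
It remains to encode the functions $w_\tau$ in a metric. Fix a positively curved Riemannian metric $\sigma$ on $S^2$ with trivial isometry group; a generic small perturbation of the round metric will do \cite{ebin}. On $M=M_0\times(S^2)^l$, put
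$$g_{\alpha,\tau}=g_\alpha+\sum_{i=1}^l\epsilon^{2i}\,w_{\tau,i}^2\,\sigma_i,$$
where $\sigma_i$ is $\sigma$ on the $i$-th new factor. These metrics have index two.

\begin{lem}\label{warp}
For $\epsilon>0$ small enough, the isometries from $g_{\alpha,\tau}$ to $g_{\alpha,\tau'}$ are exactly the maps $\varphi\times\mathrm{Id}$, with $\varphi$ as in lemma \ref{marks}.
\end{lem}
{\bf Proof:} By the curvature formulas for warped products, the Ricci operator preserves the tangent bundle of $M_0$ and that of each new factor. On $TM_0$ it does not depend on $\epsilon$. On the $i$-th new factor it is multiplication by $\epsilon^{-2i}w_{\tau,i}^{-2}K_\sigma$ plus a function independent of $\epsilon$, where $K_\sigma>0$ is the curvature of $\sigma$.

For small $\epsilon$, the spectra of these $l+1$ blocks lie in fixed disjoint sets, for all points and all $(\alpha,\tau)$. An isometry thus preserves the $l+1$ distributions, and is a product map $\varphi\times\varphi_1\times\dots\times\varphi_l$. Here $\varphi$ is an isometry of $g_\alpha$, and $\varphi_i$ is a homothety of $\sigma$ with ratio $w_{\tau,i}/(w_{\tau',i}\circ\varphi)$. Comparing areas shows that this ratio is $1$, so $\varphi_i=\mathrm{Id}$. The converse is immediate. $\Box$\hop
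We fix such an $\epsilon$.

\begin{theo}\label{two}
The smooth family $g_{\alpha,\tau}$ of metrics of index two on the closed simply connected manifold $M=(S^2)^{l+1}\times(S^3)^6$ has the following properties.
\begin{enumerate}
\item If $\alpha$ is rational, $\Is(M,g_{\alpha,\tau})$ is infinite cyclic and has non compact orbits. If $\alpha$ is irrational, it is trivial.
\item The metrics $g_{\alpha,\tau}$ and $g_{\alpha,\tau'}$ are isometric if and only if $\tau-\tau'\in\Z\alpha$ in $\R/\Z$.
\end{enumerate}
\end{theo}
{\bf Proof:} Lemmas \ref{marks} and \ref{warp} give the second assertion. The maps $\varphi^\mu$ are pairwise distinct, so the same lemmas identify the isometry group with $\{\mu\in\Z\mid\mu\alpha\in\Z\}$. Suppose that $\alpha$ is rational, and choose $b$ such that a coordinate of $F^\alpha(b)$ is irrational. The orbits over $b$ are cosets of an infinite cyclic subgroup of $\T$, and so are not compact. $\Box$

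\begin{coro}
Endow the space of metrics of index two on $M$ with the $C^\infty$ topology. The metrics without isometries do not form an open subset. There are uncountably many distinct $\mathrm{Diff}(M)$-orbits with the same closure, and no countable family of invariant Borel functions separates the orbits.
\end{coro}
{\bf Proof:} For the first assertion, approximate an irrational $\alpha$ by rational numbers. Now fix an irrational $\alpha$. On the circle $\tau\mapsto g_{\alpha,\tau}$, the isometry classes are the orbits of the rotation by $\alpha$. These orbits are countable and dense, which gives the second assertion. By ergodicity, countably many invariant Borel functions are simultaneously constant on a subset of full measure of this circle. Such a subset meets uncountably many orbits. $\Box$

\end{document}
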